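\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Ds{(-\Delta)^s}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}

\begin{document}

\title[Critical norm for the fractional heat equation]
{Blow-up of the critical $L^q$ norm \\ for the fractional semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35K58, 35B44, 35B33}
\keywords{Fractional heat equation, critical $L^q$ norm, supercritical exponent, $\eps$-regularity}

\begin{abstract}
We prove that a nonnegative solution of $u_t+\Ds u=u^p$ cannot blow up in finite time while its
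scale invariant Lebesgue norm remains bounded. Here $0<s<1$, $N>2s$, the domain is $\R^N$ or a bounded
$C^1$ domain, and $p>1$ is any exponent other than the Sobolev exponent. The whole supercritical range is
thus covered, with no hypothesis on symmetry or on the blow-up rate. In fact the critical norm tends to
infinity along a set of times of density one. For radially nonincreasing solutions in the supercritical range,
we show that it diverges at least logarithmically.

The known proofs for $s=1$ rest on the Giga--Kohn monotonicity formula and on backward uniqueness.
We use neither. The main tool is a {\it coercivity inequality} for the elliptic part of the equation
on bounded subsets of the critical space, which leads to an $\eps$-regularity theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
This paper deals with nonnegative solutions of the problem
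\be\label{P}
\left\{
\begin{array}{rcll}
u_t+\Ds u&=&u^p, &\quad t>0,\ x\in \Omega, \\[1mm]
u&=&0, &\quad t>0,\ x\in \R^N\setminus\Omega, \\[1mm]
u(0,x)&=&u_0(x), &\quad x\in\Omega.
\end{array}
\right.
\ee
Our standing assumptions are that $0<s<1$, $N>2s$, $p>1$, and that $\Omega$ is either $\R^N$ or a bounded
domain of class $C^1$. Each nonnegative $u_0\in L^\infty(\Omega)$ gives rise to a unique maximal mild
solution $u\ge0$, defined on an interval $[0,T)$ and bounded on its compact subintervals.
When $T$ is finite, $\|u(t)\|_\infty\to\infty$ as $t\to T$. We set
$$\beta=\frac1{p-1},\qquad \alpha=2s\beta,\qquad p_S=\frac{N+2s}{N-2s},\qquad
q^*=\frac N\alpha=\frac{N(p-1)}{2s}.$$
The equation is preserved by the transformation
\be\label{scaling}
u\mapsto u_\rho,\qquad u_\rho(t,x)=\rho^\alpha u(\rho^{2s}t,\rho x),\qquad \rho>0,
\ee
and $L^{q^*}$ is the only Lebesgue space whose norm is preserved as well.
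(We keep the word ``norm'' when $q^*<1$.) Because of this invariance, a bound on $\|u_0\|_{q^*}$ gives no lower
bound on $T$. Local existence theory therefore leaves open whether
\be\label{CNB}
T<\infty\quad\Longrightarrow\quad \limsup_{t\to T}\|u(t)\|_{q^*}=\infty.
\ee

For the classical equation $u_t=\Delta u+|u|^{p-1}u$, which corresponds to $s=1$, the behavior of the critical norm
is the subject of \cite[Open problem 7]{BC}. The situation is now as follows.
\begin{itemize}
\item[(a)] The critical norm blows up if $p<p_S$ and $\Omega$ is convex (Giga and Kohn \cite{GK87}).
\item[(b)] It blows up for every $p>1$ if the blow-up is of type~I, that is, if $(T-t)^\beta\|u(t)\|_\infty$
is bounded (Mizoguchi and Souplet \cite{MS}).
\item[(c)] For $p>p_S$, property \eqref{CNB} holds for all solutions in smooth domains, and in $\R^N$ the upper limit is a limit
(Miura and Takahashi \cite{MT1,MT2}). Quantitative versions are given in \cite{BMT}.
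\item[(d)] For $p=p_S$, with no sign condition, \eqref{CNB} fails in some low dimensions
(see \cite{Sch}, \cite{dPMW} and \cite[Appendix]{MS}).
\end{itemize}

Blow-up for \eqref{P} has been studied since the work of Sugitani \cite{Su}, but the structure of the singularities
is much less understood than for $s=1$. The results in (c) use the monotonicity formula of Giga and Kohn \cite{GK85},
and no such formula is known for \eqref{P} when $p>p_S$. The one in \cite{DSWW} concerns $s=1/2$, type~I solutions
and a part of the subcritical range. Those in \cite{Bu,SWWY} concern the different operator $(\partial_t-\Delta)^s$.
The results in (b) and (c) also use the backward uniqueness theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS},
applied far from the singularity. For \eqref{P}, the equation in such a region still involves the values of $u$
near the singularity. To our knowledge, the following question has remained open:
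\be\label{question}
\hbox{Does \eqref{CNB} hold for problem \eqref{P} in the supercritical range $p>p_S$?}
\ee
We answer it affirmatively.

\subsection{Main results}
Our argument applies to all critical Lorentz norms with finite second index. For $0<q<\infty$ and $0<m\le\infty$ we write
$$\|w\|_{q,m}=\bigl\|\lambda\,|\{|w|>\lambda\}|^{1/q}\bigr\|_{L^m((0,\infty);\,d\lambda/\lambda)},$$
so that $\|w\|_{q,q}$ is a constant multiple of $\|w\|_q$.

\begin{thm}\label{thm1}
Let $p\ne p_S$ and $0\le u_0\in L^\infty(\Omega)$, and suppose that $T<\infty$. Then
$$\limsup_{t\to T}\|u(t)\|_{q^*}=\infty.$$
More precisely, for all $m,M\in(0,\infty)$,
\be\label{density0}
\lim_{\tau\to0}\ \frac1\tau\,\bigl|\{t\in(T-\tau,T):\ \|u(t)\|_{q^*,m}\le M\}\bigr|=0.
\ee
\end{thm}

In other words, the critical norm tends to infinity as $t\to T$ along a set of times of density one at $T$.
In the symmetric case we can remove the exceptional times and give a rate. This comes from a pointwise bound
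with a constant independent of the solution.

\begin{thm}\label{thm2}
Let $\Omega=\R^N$ and $p>p_S$. There exists $c=c(N,s,p)>0$ with the following property.
If $0\le u_0\in L^\infty(\R^N)$ is radially nonincreasing and $T<\infty$, then
\be\label{pointwise}
u(t,x)\ge c\,\bigl(T-t+|x|^{2s}\bigr)^{-\beta}\qquad\hbox{whenever } T-t+|x|^{2s}\le cT,
\ee
and
\be\label{lograte}
\liminf_{t\to T}\ \frac1{|\log(T-t)|}\int_{\R^N}u(t,x)^{q^*}dx\ge c.
\ee
\end{thm}

The rate in \eqref{lograte} is the one displayed on bounded sets by a backward self-similar solution whose
profile behaves like $|y|^{-\alpha}$ at infinity.

\begin{rem}
(i) The norms in Theorems~\ref{thm1} and \ref{thm2} may be infinite when $\Omega=\R^N$.

\smallskip
(ii) If $u$ is nondecreasing in time, then Theorem~\ref{thm1} gives $\|u(t)\|_{q^*,m}\to\infty$ with no exceptional
times. For general solutions we do not know whether the exceptional times can be removed, as they can when $s=1$.

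\smallskip
(iii) We make no claim about sign-changing solutions or about $p=p_S$. At that exponent the Liouville theorem on
which we rely (Lemma~\ref{lemL}) is false, and finite time bubbling has been constructed in \cite{CWZ}.
\end{rem}

\subsection{Outline of proof}
Call $t$ a good time if the critical norm of $u(t)$ is at most $M$.

The first part of the proof is elliptic. Since $p\ne p_S$, there is no nontrivial steady state of finite energy in the
critical space. By compactness, we turn this fact into a weighted form of the inequality
\be\label{model}
\|(-\Delta)^{s/2}w\|_2^2\le C(M)\,\|\Ds w-w^p\|_2\,\|w\|_2,\qquad w\ge0,\quad \|w\|_{q^*}\le M.
\ee

At good times, \eqref{model} bounds the energy by the square root of its dissipation rate. The energy thus satisfies a
Riccati inequality. As a result, it is controlled on an interior time interval by the square of the local $L^2$ norm of $u$,
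whatever its initial value. When that norm is small, the source $u^p$ is then of higher order in $L^1$. So $u$ is close
to a solution of the linear equation, and it is smaller still at a smaller scale. Iteration gives a criterion which
excludes blow-up. Only a positive proportion of good times is needed at each scale.

If \eqref{density0} fails, the criterion applies at infinitely many scales $r_n\to0$, at times $t_n$ with $T-t_n$
comparable to $r_n^{2s}$. Since $u$ does blow up, it must be of size $r_n^{-\alpha}$ on some ball of radius comparable to $r_n$.
By positivity, each of these lower bounds persists up to time $T$. Their contributions to the critical norm add up,
so there are no good times near $T$, a contradiction.

\begin{rem}
In \cite{ESS}, \cite{MS} and \cite{MT1,MT2}, concentration at the self-similar scale is linked to the solution at the blow-up time by
backward uniqueness and unique continuation. Here the comparison principle provides that link. The summation over scales is used
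by Tao \cite{Tao} and in \cite{BMT}. The proof of the coercivity inequality is a concentration-compactness argument in
the sense of Lions \cite{Li}. In the Liouville theorem we compare a solution with its dilates instead of using a
Pohozaev identity, a device also found in \cite{RS}.
\end{rem}

Section~2 contains the coercivity inequality and the criterion excluding blow-up.
Theorems~\ref{thm1} and \ref{thm2} are deduced from them in Section~3. A commutator estimate is left to the Appendix.

\section{Preliminaries}

\subsection{Notation and linear estimates}
All functions are extended by zero to $\R^N$, and $B_r(a)$ is the ball of center $a$ and radius $r$, with $B_r=B_r(0)$.
We write $[z]=\|(-\Delta)^{s/2}z\|_2$ and let $\dot H^s$ be the completion of $C_c^\infty(\R^N)$ for this norm.
It embeds continuously in $L^{2^*}$, where $2^*=2N/(N-2s)$, and compactly in $L^2_{loc}$.
For $0<\sigma<1/2$, let $J_\sigma z=j_\sigma*z$, where $j_\sigma\ge0$ is a standard mollifier supported in $B_\sigma$. Then
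\be\label{moll}
\|z-J_\sigma z\|_2\le C\sigma^s[z].
\ee
The embedding $\dot H^s\subset L^{2^*,2}$ (see \cite{Pe}) and H\"older's inequality in Lorentz spaces give
\be\label{Hardy}
\int w^{p-1}z^2\le C\|w\|_{q^*,\infty}^{p-1}[z]^2,\qquad w\ge0,\quad z\in\dot H^s.
\ee
We recall that $\|w\|_{q^*,\infty}\le C\|w\|_{q^*,m}$.

Let $\cO=\{\rho^{-1}\Omega:\ 0<\rho\le1\}$. For $D\in\cO$, let $A_D$ be the self-adjoint operator in $L^2(D)$
associated with the form $[z]^2$ on $\{z\in H^s(\R^N):\ z=0 \hbox{ a.e. outside } D\}$, and let $S_D(t)=e^{-tA_D}$.
Denote by $P_t$ the fractional heat kernel of $\R^N$. It is radially decreasing, has integral one, and
\be\label{kernel}
P_t(x)=t^{-N/2s}P_1(t^{-1/2s}x),\qquad 0<P_1(x)\le C(1+|x|)^{-N-2s}.
\ee
Dirichlet heat kernels increase with the domain, so that $0\le S_D(t)w\le P_t*w$ for $w\ge0$.
The one of a ball $B$ is continuous and positive on $(0,\infty)\times B\times B$. For these facts see \cite{BG,CKS}.
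By a {\it solution in $D$} we mean a nonnegative mild solution of $u_t+A_Du=u^p$ which is bounded on compact time intervals.

We localize by means of the weights
$$\phi_a(x)=(1+|x-a|^2)^{-(N+2s)/4},\qquad a\in\R^N.$$
They satisfy $\phi_a\in L^2(\R^N)$ and $|\nabla\log\phi_a|\le C$. The next lemma is proved in the Appendix.

\begin{lem}\label{lemW}
Let $D\in\cO$, $a\in\R^N$, and let $u$ be a solution in $D$ on an open time interval $I$. Then $v=\phi_au$ belongs to
$C^1(I;L^2(D))\cap C(I;{\rm Dom}(A_D))$ and
$$v_t+A_Dv=u^{p-1}v+\cR_av\quad\hbox{in } D,\qquad\hbox{where}\quad \|\cR_av\|_2\le C(N,s)\bigl(\|v\|_2+[v]\bigr).$$
\end{lem}

In order to treat both theorems together, we fix $M>0$ and a set $\cA$ of functions, in one of the following two ways.
\begin{itemize}
\item[(A)] $p\ne p_S$, $0<m<\infty$, and $\cA=\{w\ge0:\ \|w\|_{q^*,m}\le M\}$.
\item[(B)] $p>p_S$, $\Omega=\R^N$, and $\cA$ is the set of radially nonincreasing $w$ such that
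$0\le w\le M(1+|x|^{-\alpha})$.
\end{itemize}
In both cases $\cA$ is stable under $w\mapsto\rho^\alpha w(\rho\,\cdot)$ for $0<\rho\le1$.
Positive constants $c,C$ may depend on $N,s,p,\Omega,\cA$, and on the parameter $\theta$ introduced in
subsection~2.3. They never depend on $D\in\cO$, on $a$, or on the solution. Further dependence is shown by subscripts.

\subsection{A coercivity inequality}
The weighted form of \eqref{model} reads as follows.

\begin{prop}\label{propC}
There exists $C>0$ with the following property. Let $D\in\cO$, $a\in\R^N$ and $w\in\cA\cap L^\infty$, and assume that
$v=\phi_aw\in{\rm Dom}(A_D)$. Then
$$[v]^2\le C\bigl(\|A_Dv-w^{p-1}v\|_2+\|v\|_2\bigr)\|v\|_2.$$
\end{prop}

Its proof uses a Liouville theorem for weak solutions.

\begin{lem}\label{lemL}
Let $\Gamma$ be $\R^N$ or an open half-space. Let $0\le U\in\dot H^s$ vanish outside $\Gamma$ and satisfy $\Ds U=U^p$
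in $\mathcal D'(\Gamma)$. Then $U=0$ in each of the following cases:
\begin{itemize}
\item[(A)] $p\ne p_S$ and $\|U\|_{q^*,m}<\infty$ for some $m<\infty$;
\item[(B)] $p>p_S$, $\Gamma=\R^N$, $U$ is radially nonincreasing and $U\le M|x|^{-\alpha}$.
\end{itemize}
\end{lem}

\begin{proof}
In both cases $\|U\|_{q^*,\infty}<\infty$. By \eqref{Hardy} and density, the equation may be tested against any function
of $\dot H^s$ vanishing outside $\Gamma$. In particular $[U]^2=\int U^{p+1}$, so that
$$\mathcal E(U):=\frac12[U]^2-\frac1{p+1}\int U^{p+1}=\frac{p-1}{2(p+1)}[U]^2.$$
After a translation, $\Gamma$ is invariant under dilations. For $0<h<1$ the function $U_h(x)=e^{\alpha h}U(e^hx)$ then solves
the same problem, and
$$\mathcal E(U_h)=e^{-kh}\mathcal E(U),\qquad k=N-\alpha(p+1)\ne0.$$
Put
$$z_h=U_h-U,\qquad Q_h=\int\bigl(U^{p-1}+U_h^{p-1}\bigr)z_h^2.$$
Testing the difference of the two equations against $z_h$, we find
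\be\label{zQ}
[z_h]^2\le p\,Q_h.
\ee
Since $U$ is a critical point of $\mathcal E$, Taylor's formula now gives $|\mathcal E(U_h)-\mathcal E(U)|\le CQ_h$.
It is therefore enough to prove that $Q_h=o(h)$ as $h\to0$, for then $k\,\mathcal E(U)=0$.

\smallskip
{\it Case (A).} Since $m<\infty$, the restriction of $U$ to $\{|x|>R\}\cup\{U>R\}$ tends to zero in the norm
$\|\cdot\|_{q^*,m}$ as $R\to\infty$. We split $U$ accordingly, and $U_h$ by rescaling. If $R$ is fixed large enough, \eqref{Hardy} yields
$$Q_h\le\frac1{2p}[z_h]^2+C_R\int_{B_R}z_h^2.$$
The function $J_\sigma U_h(x)=e^{(\alpha-N)h}\int j_\sigma(x-e^{-h}y)U(y)\,dy$ is smooth in $(h,x)$. Hence
$J_\sigma z_h=O(h)$ uniformly on $B_R$, for each fixed $\sigma$. With \eqref{moll} and \eqref{zQ} we obtain
$$Q_h\le\bigl(\tfrac12+C_R\,\sigma^{2s}\bigr)Q_h+O(h^2).$$
Choosing $\sigma$ small gives $Q_h=O(h^2)$.

\smallskip
{\it Case (B).} Suppose $U\ne0$. Then $U$ is the Riesz potential of $U^p\le M^p|x|^{-\alpha-2s}$, where $\alpha+2s<N$.
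It is thus positive and continuous away from the origin. Set
$$Z_h=U-U(e^h\cdot)\ge0,\qquad F=U^{p+1}\in L^1,\qquad F_h=F(e^h\cdot).$$
We have $U_h\le e^\alpha U$, $|z_h|\le C(Z_h+hU)$ and $U^pZ_h\le F-F_h$. Consequently
$$Q_h\le C\int\frac{Z_h}U\,(F-F_h)+O(h^2).$$
Fix $R>1$. On $\{1/R\le|x|\le R\}$ we have $Z_h/U\to0$ uniformly, while $\int(F-F_h)\le Nh\int F$. This annulus therefore
contributes $o(h)$. Elsewhere we use $Z_h/U\le1$. A change of variables and the monotonicity of $F$ give
$$\int_{|x|<1/R}(F-F_h)\le Nh\int_{|x|<1/R}F,$$
$$\int_{|x|>R}(F-F_h)\le Nh\int_{|x|>R}F+\int_{R<|x|<e^hR}F\le Ch\int_{|x|>R/2}F.$$
Since $R$ is arbitrary, $Q_h=o(h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propC}]
{\bf Step 1.} {\it Rescaling.}
If the assertion is false, there are $D_n\in\cO$, $a_n\in\R^N$, $w_n\in\cA$ and positive multiples $v_n$ of $\phi_{a_n}w_n$ such that,
with $g_n=A_{D_n}v_n-w_n^{p-1}v_n$,
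$$[v_n]=1,\qquad \|v_n\|_2\to0,\qquad \|g_n\|_2\|v_n\|_2\to0.$$
It follows that
\be\label{mass1}
\int w_n^{p-1}v_n^2=1-\int g_nv_n\to1.
\ee
Given $x_n\in\R^N$ and $\lambda_n>0$, we write $x=x_n+\lambda_ny$ and set
$$\tilde w_n(y)=\lambda_n^\alpha w_n(x),\qquad \tilde v_n(y)=\lambda_n^{N/2-s}v_n(x),\qquad
\tilde g_n(y)=\lambda_n^{N/2+s}g_n(x).$$
Then $[\tilde v_n]=1$, the first integral in \eqref{mass1} is unchanged, and
\be\label{eqtilde}
\Ds\tilde v_n=\tilde w_n^{p-1}\tilde v_n+\tilde g_n\qquad\hbox{in } \tilde D_n:=\lambda_n^{-1}(D_n-x_n).
\ee
Moreover, for some constants $\gamma_n>0$,
$$\tilde v_n=\gamma_n\psi_n\tilde w_n,\qquad \psi_n(y)=\frac{\phi_{a_n}(x_n+\lambda_ny)}{\phi_{a_n}(x_n)},\qquad
|\log\psi_n(y)|\le C\lambda_n|y|.$$
In the next two steps we choose $x_n$ and $\lambda_n$ in such a way that, for large $n$,
\be\label{choice}
\|\tilde v_n\|_{L^2(B_1)}\ge c,\qquad c\le\gamma_n\le C.
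\ee
Observe that the first of these inequalities already implies
\be\label{small}
\lambda_n^s=\frac{\|v_n\|_2}{\|\tilde v_n\|_2}\to0,\qquad
\|\tilde g_n\|_2=\frac{\|g_n\|_2\|v_n\|_2}{\|\tilde v_n\|_2}\to0.
\ee

\smallskip
{\bf Step 2.} {\it Proof of \eqref{choice} in case (A).}
For $j\in\mathbb Z$, let $F_{n,j}=\{2^j<w_n\le2^{j+1}\}$. Given $\delta>0$, call $j$ heavy if $2^{jq^*}|F_{n,j}|\ge\delta$.
As $\|w_n\|_{q^*,m}\le M$ with $m<\infty$, at most $C_\delta$ indices are heavy. The restriction of $w_n$ to the union of
the other sets $F_{n,j}$ has $\|\cdot\|_{q^*,\infty}$ norm at most $C\delta^{1/q^*}$. By \eqref{Hardy}, we can fix $\delta$ so that
this union contributes at most $1/4$ to \eqref{mass1}. Hence some $F_{n,j_n}$ contributes at least $c$.

Define $\lambda_n$ by $\lambda_n^{-\alpha}=2^{j_n}$, and take $x_n=0$ for the moment. The set $F_n=\{1<\tilde w_n\le2\}$ satisfies
$$|F_n|\le C,\qquad \|\tilde v_n\|_{L^2(F_n)}\ge c_0>0.$$
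Let $Z_n=\{J_\sigma\tilde v_n\ge\sigma\}$. By \eqref{moll}, we can fix $\sigma$ so small that
$$\|\tilde v_n\|_{L^2(F_n\setminus Z_n)}\le C\sigma^s+\sigma|F_n|^{1/2}\le c_0/2.$$
For $y\in Z_n$ we have $\int_{B_\sigma(y)}\tilde v_n^{2^*}\ge c$, whereas $\|\tilde v_n\|_{2^*}\le C$. So $Z_n$ is covered
by a bounded number of unit balls. We choose $x_n$ so as to move a suitable one of them to the origin, and get
$$\|\tilde v_n\|_{L^2(F_n\cap B_1)}\ge c.$$
This gives the first part of \eqref{choice}, and hence $\lambda_n\to0$. By H\"older's inequality and the bound in $L^{2^*}$,
we also have $|F_n\cap B_1|\ge c$ and $\|\tilde v_n\|_{L^2(B_1)}\le C$. Since $\tilde v_n$ is comparable to $\gamma_n$
on $F_n\cap B_1$, the second part follows.

\smallskip
{\bf Step 3.} {\it Proof of \eqref{choice} in case (B).}
Take $x_n=0$ and
$$\lambda_n=\sup\bigl\{|x|:\ 0<|x|\le1,\ |x|^\alpha w_n(x)\ge\delta\bigr\},$$
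with $\sup\emptyset=0$. For $|x|>\lambda_n$ we have $w_n\le\max(\delta|x|^{-\alpha},2M)$. By \eqref{Hardy}, this region contributes
at most $C\delta^{p-1}+C\|v_n\|_2^2$ to \eqref{mass1}. Fixing $\delta$ small, we deduce that, for large $n$, $0<\lambda_n\le1$ and
$$\frac12\le\gamma_n^2\int_{B_1}\psi_n^2\,\tilde w_n^{p+1}\le2.$$
On $B_1$ we have $c\le\psi_n\le C$ and, by monotonicity, $\delta\le\tilde w_n\le2M|y|^{-\alpha}$.
Since $p>p_S$ means that $\alpha(p+1)<N$, both parts of \eqref{choice} follow.

\smallskip
{\bf Step 4.} {\it Passage to the limit.}
Along a subsequence, $\gamma_n\to\gamma>0$, and $\tilde v_n$ converges to a function $\gamma U$ weakly in $\dot H^s$,
strongly in $L^2_{loc}$ and a.e. By \eqref{choice}, $U\ne0$. By \eqref{small}, $\psi_n\to1$ locally uniformly,
so $\tilde w_n\to U$ a.e. Also $\tilde w_n$ is bounded in $L^{p+1}_{loc}$ by \eqref{mass1}. Therefore
$$\tilde w_n^{p-1}\tilde v_n=\gamma_n\psi_n\tilde w_n^p\to\gamma U^p\quad\hbox{in } L^1_{loc}.$$
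Each $\tilde D_n$ meets $B_1$ and is a translate of a dilate of $\Omega$, with ratio tending to infinity. Since $\Omega$ is $\R^N$ or a
bounded $C^1$ domain, a subsequence of $\tilde D_n$ converges to a set $\Gamma$, which is $\R^N$ or an open half-space. By this we mean that
compact subsets of $\Gamma$ eventually lie in $\tilde D_n$, and compact subsets of $\R^N\setminus\overline\Gamma$ eventually lie outside it.

Thus $U=0$ outside $\Gamma$, and \eqref{eqtilde}, \eqref{small} give $\Ds U=U^p$ in $\mathcal D'(\Gamma)$.
In case (A), $\|U\|_{q^*,m}\le M$ by Fatou's lemma. In case (B), $U$ is radially nonincreasing, and
$\tilde w_n\le M(\lambda_n^\alpha+|y|^{-\alpha})$ gives $U\le M|y|^{-\alpha}$. Either way, Lemma~\ref{lemL} is contradicted.
\end{proof}

\subsection{A criterion for excluding blow-up}
Fix $\theta\in(0,1]$. Let $u$ be a solution in some $D\in\cO$, defined on an open interval containing $[-1,1]$, and let $T>1$ be
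its maximal existence time. We say that $u$ is {\it admissible} if the set of good times $G=\{t:\ u(t)\in\cA\}$ satisfies
\be\label{adm}
|G\cap(-h,0)|\ge\theta h\quad\hbox{and}\quad |G\cap(0,h)|\ge\theta h\qquad\hbox{for all } h\in(0,1].
\ee
(The set $G$ is relatively closed, since $\cA$ is closed in $L^1_{loc}$.) If $u$ is admissible, then so is the solution
$u_\rho$ in \eqref{scaling}, for every $\rho\in(0,1]$.

\begin{prop}\label{propE}
For each $L\ge2$ there exists $\eta>0$ with the following property. If $u$ is admissible and
\be\label{hypeta}
\int_{B_1(a)}u(t,x)\,dx\le\eta\qquad\hbox{for all } a\in\R^N \hbox{ and } |t|\le\theta/2,
\ee
then $T>L$.
\end{prop}

The quantity that we shall iterate is
$$\cN(u)=\sup_{|t|\le1}\ \sup_{a\in\R^N}\|\phi_au(t)\|_2.$$
The next lemma contains two estimates. The first (with $\eps=1$) holds for all admissible solutions,
and the second is proportional to $\cN(u)$.

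\begin{lem}\label{lemE}
Let $u$ be admissible. Let $\eps>0$ be such that either $\eps=1$ or $\cN(u)\le\eps$.
Then, for all $a\in\R^N$, $|t|\le\theta/2$ and $0<\sigma<1/2$,
\be\label{E1}
\int_{-\theta/2}^{\theta/2}\int_{\R^N}\phi_a^2\,u^{p+1}\le C\eps^2,\qquad \|\phi_au(t)\|_2\le C\eps,
\ee
\be\label{E2}
\bigl\|\phi_a\bigl(u(t)-J_\sigma u(t)\bigr)\bigr\|_2\le C\sigma^{s/2}\eps.
\ee
\end{lem}

\begin{proof}
{\bf Step 1.} {\it Differential inequalities.}
Let $v=\phi_au$ and consider the functions of time
$$H=\|v\|_2^2,\qquad K=[v]^2,\qquad V=\int\phi_a^2u^{p+1},\qquad Y=\|v_t\|_2^2,\qquad E=\frac K2-\frac V{p+1}.$$
By Lemma~\ref{lemW}, $g:=A_Dv-u^{p-1}v$ equals $\cR_av-v_t$ in $D$. Since $E'=\int gv_t$ and $K-V=\int gv$, we have
\be\label{D1}
E'\le-\frac Y2+C(H+K),\qquad |K-V|\le\|g\|_2\sqrt H\le\sqrt{HY}+CH+C\sqrt{HK}.
\ee
We insert the second inequality in the identity $E=\frac{p-1}{2(p+1)}K+\frac1{p+1}(K-V)$ and use Young's inequality. Whatever
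the sign of $E$, this gives, for some $C_0>0$,
$$K+V\le C_0E+C\bigl(\sqrt{HY}+H\bigr).$$
Combining this with the first inequality in \eqref{D1}, we obtain a constant $C_1>0$ such that
\be\label{D2}
E'+\frac Y4+K+V\le C_1E+CH\qquad\hbox{on } [-1,1].
\ee
On the other hand, Proposition~\ref{propC} and \eqref{D1} imply
\be\label{D3}
K+V\le C\bigl(\sqrt{HY}+H\bigr)\qquad\hbox{on } G.
\ee
Set $\kappa=(p+1)/2p\in(1/2,1)$. We claim that
\begin{align}
E'+\tfrac14(Y+K+V)&\le C_1E+C\eps^2&&\hbox{on } [-1,1],\label{D4}\\
|E|\le K+V&\le C\eps^2\bigl(1+(\eps^{-2}Y)^\kappa\bigr)&&\hbox{on } G\cap[-1,1].\label{D5}
\end{align}
If $\cN(u)\le\eps$, then $H\le\eps^2$ and this is immediate from \eqref{D2} and \eqref{D3}.
If $\eps=1$, we use instead H\"older's inequality $H\le CV^{2/(p+1)}$. The last term in \eqref{D2} is then at most $V/2+C$.
By \eqref{D3}, the sum $X=K+V$ satisfies $X\le C(X^{1/(p+1)}\sqrt Y+X^{2/(p+1)})$ on $G$, whence $X\le C(1+Y^\kappa)$.

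\smallskip
{\bf Step 2.} {\it Proof of \eqref{E1}.}
Let $\zeta(t)=\eps^{-2}e^{-C_1t}E(t)-C_2t$. If $C_2$ is large enough, \eqref{D4} and \eqref{D5} become
\be\label{D6}
\zeta'\le-c\,\eps^{-2}(Y+K+V)\ \hbox{ on } [-1,1],\qquad |\zeta|\le C_3\bigl(1+|\zeta'|^\kappa\bigr)\ \hbox{ on } G\cap[-1,1].
\ee
Suppose that $\zeta(-\theta/2)>2C_3$. Then $\zeta>2C_3$ on $(-1,-\theta/2)$. On this interval the function $\zeta^{1-1/\kappa}$ is
positive and nondecreasing, and its derivative is at least $c$ at the points of $G$. These points have measure at least $\theta/2$
by \eqref{adm}. Hence $\zeta(-\theta/2)^{1-1/\kappa}\ge c\theta/2$. As $\kappa<1$, we conclude that $\zeta(-\theta/2)\le C$ in all cases.
The same argument, applied to $-\zeta(-t)$, shows that $\zeta(\theta/2)\ge-C$. Integrating \eqref{D6} over $I=[-\theta/2,\theta/2]$, we get
\be\label{D7}
\int_I(Y+K+V)\,dt\le C\eps^2,\qquad\hbox{hence}\qquad \|v(t)-v(t')\|_2\le C\eps|t-t'|^{1/2},\quad t,t'\in I.
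\ee
This proves the first part of \eqref{E1}. The second part needs an argument only when $\eps=1$. In that case
$H\le CV^{2/(p+1)}\le C$ at some time in $I$, and so at all times in $I$ by \eqref{D7}.

\smallskip
{\bf Step 3.} {\it Proof of \eqref{E2}.}
Since $|\nabla\log\phi_a|\le C$, any function $w$ satisfies $|\phi_aJ_\sigma w-J_\sigma(\phi_aw)|\le C\sigma J_\sigma|\phi_aw|$.
Together with \eqref{moll}, this gives the two bounds
$$\|\phi_a(w-J_\sigma w)\|_2\le C\|\phi_aw\|_2,\qquad
\|\phi_a(w-J_\sigma w)\|_2\le C\sigma^s\bigl(\|\phi_aw\|_2+[\phi_aw]\bigr).$$
Given $t\in I$, \eqref{D7} provides $t'\in I$ such that $|t-t'|\le\sigma^s$ and $K(t')\le C\eps^2\sigma^{-s}$.
We apply the first bound to $w=u(t)-u(t')$ and the second to $w=u(t')$. Adding them gives \eqref{E2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propE}]
Let $u$ and $\eps$ be as in Lemma~\ref{lemE}, and let $\rho^{2s}\le\theta/2$. We split $u$ into $J_\sigma u$ and $u-J_\sigma u$.
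Since $\phi_a(x/\rho)\le\phi_{\rho a}(x)$, estimate \eqref{E2} yields
\be\label{split}
\cN(u_\rho)\le C\rho^\alpha\sup_{|t|\le\rho^{2s}}\|J_\sigma u(t)\|_\infty+C\rho^{\alpha-N/2}\sigma^{s/2}\eps.
\ee

\smallskip
{\bf Step 1.} {\it Decay from one scale to the next.}
We claim that there exist $\rho,\eps_0\in(0,1)$ such that every admissible solution satisfies
\be\label{decay}
\cN(u)\le\eps\le\eps_0\quad\Longrightarrow\quad\cN(u_\rho)\le\eps/2.
\ee
For $|t|\le\theta/4$, Duhamel's formula gives
$$0\le u(t)\le P_{t+\theta/2}*u(-\theta/2)+\int_{-\theta/2}^tP_{t-\tau}*u^p(\tau)\,d\tau.$$
By \eqref{kernel}, we have $P_{t+\theta/2}\le C\phi_0^2$, so the first term on the right is at most $C\eps$ everywhere.
We also have $j_\sigma*P_\tau\le C_\sigma\phi_0^2$ for $0<\tau\le1$. Using H\"older's inequality and \eqref{E1}, we deduce that, for all $a\in\R^N$,
$$J_\sigma u(t)(a)\le C\eps+C_\sigma\int_{-\theta/2}^{\theta/2}\int_{\R^N}\phi_a^2\,u^p\le C\eps+C_\sigma\eps^{2p/(p+1)}.$$
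For $\rho^{2s}\le\theta/4$, inequality \eqref{split} therefore gives
$$\cN(u_\rho)\le\Bigl(C\rho^\alpha+C\rho^{\alpha-N/2}\sigma^{s/2}+C_\sigma\eps^{(p-1)/(p+1)}\Bigr)\eps.$$
We obtain \eqref{decay} by choosing $\rho$, then $\sigma$, then $\eps_0$ sufficiently small.

\smallskip
{\bf Step 2.} {\it Iteration.}
Assume now \eqref{hypeta}, and define $\rho_0$ by $\rho_0^{2s}=\theta/2$. By \eqref{split} with $\eps=1$,
$$\cN(u_{\rho_0})\le C\sigma^{-N}\eta+C\sigma^{s/2}.$$
Let $\eps_1\in(0,\eps_0]$, to be fixed below in terms of $L$. Choosing a new $\sigma$, and then $\eta$, we can ensure
that $\cN(u_{\rho_0})\le\eps_1$. By \eqref{decay}, $\cN(u_{\rho_0\rho^j})\le2^{-j}\eps_1$ for all $j\ge0$.
Define $\nu>0$ by $\rho^\nu=1/2$. Evaluating at time $0$ and using the Cauchy--Schwarz inequality, we get
\be\label{Morrey}
\int_{B_r(a)}u(0,x)\,dx\le C\eps_1r^{N-\alpha+\nu},\qquad a\in\R^N,
\ee
first for $r=\rho_0\rho^j$ and then, by covering, for all $r\in(0,1]$.

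\smallskip
{\bf Step 3.} {\it Lower bound for the existence time.}
Let $\omega(t)=\|P_t*u(0)\|_\infty$, a nonincreasing function. We cover $\R^N$ by a lattice of balls of radius $t^{1/2s}$.
From \eqref{kernel} and \eqref{Morrey} we obtain $\omega(t)\le C\eps_1t^{-\beta+\nu/2s}$ for $0<t\le1$. Thus, if $\eps_1$ is small enough,
$$(p-1)\int_0^L\omega^{p-1}\,dt\le C_L\,\eps_1^{p-1}\le\frac12.$$
As in \cite{We}, consider
$$\overline u(t)=\mu(t)S_D(t)u(0),\qquad \mu(t)=\Bigl(1-(p-1)\int_0^t\omega^{p-1}\Bigr)^{-\beta}\le2^\beta,\qquad 0\le t\le L.$$
Since $\mu'=\mu^p\omega^{p-1}$, we have $\overline u^{\,p}\le\mu'S_D(t)u(0)$. So $\overline u$ is a bounded supersolution of the
integral equation on $[0,L]$, and $T>L$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and \ref{thm2}}

Proposition~\ref{propE} forces an admissible solution which is about to blow up to carry some mass on a unit ball.
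By positivity, this leaves a trace at all later times. For $s=1$ and type~I solutions, a concentration property at the same scale
is proved in \cite[Lemma~3.1]{MS}.

\begin{lem}\label{lemC}
For each $L\ge2$ there exist $\delta,c_1>0$ with the following property. If $u$ is admissible and $2\le T\le L$, then there is
a point $b\in\R^N$ such that
$$u(t,x)\ge c_1,\qquad 1\le t<T,\quad x\in B_\delta(b).$$
\end{lem}

\begin{proof}
By Proposition~\ref{propE} and \eqref{E1} with $\eps=1$, there are $t'\in[-1/2,1/2]$ and $a\in\R^N$ such that
$$\int_{B_1(a)}u(t')>\eta,\qquad \int_{B_1(a)}u(t')^2\le C.$$
For $0<\delta<1$, the points of $D\cap B_1(a)$ within distance $2\delta$ of $\partial D$ form a set of measure at most $C\delta$,
uniformly for $D\in\cO$. We can thus fix $\delta$ so that the integral of $u(t')$ over this set is at most $\eta/2$.
The rest of $D\cap B_1(a)$ is covered by at most $C\delta^{-N}$ balls $B_\delta(b)$ with $B_{2\delta}(b)\subset D$.
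For one of them,
$$\int_{B_\delta(b)}u(t')\ge c\,\delta^N\eta.$$
For $1\le t<T$ we have $u(t)\ge S_D(t-t')u(t')$ and $t-t'\in[1/2,L+1]$. The kernel of $S_D$ dominates the Dirichlet heat kernel
of $B_{2\delta}(b)$. On $[1/2,L+1]\times B_\delta(b)\times B_\delta(b)$, the latter has a positive lower bound which does not
depend on $b$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
It suffices to prove \eqref{density0}. We work in case (A) and set
$$G=\{t\in(0,T):\ \|u(t)\|_{q^*,m}\le M\}.$$
If \eqref{density0} fails, there are $\theta\in(0,1/8]$ and a sequence $\tau_n\to0$, with $\tau_n<\min(1,T/2)$, such that
\be\label{contra}
|G\cap(T-\tau_n,T)|\ge8\theta\tau_n.
\ee

\smallskip
{\bf Step 1.} {\it Choice of the rescaling times.}
Let $\mathcal B_n$ be the union of all open intervals $I\subset(T-2\tau_n,T)$ such that $|G\cap I|<\theta|I|$.
Any compact subset of $\mathcal B_n$ is covered by finitely many of these intervals, in such a way that no point lies in more
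than two of them. Hence $|G\cap\mathcal B_n|\le4\theta\tau_n$. By \eqref{contra}, we can pick
$$t_n\in(T-\tau_n,\,T-2\theta\tau_n)\setminus\mathcal B_n.$$
Then $G$ occupies a proportion at least $\theta$ of every open subinterval of $(T-2\tau_n,T)$ containing $t_n$.
By a limiting argument, the same is true of $(t_n-h,t_n)$ and $(t_n,t_n+h)$ for $0<h\le\theta\tau_n$.

\smallskip
{\bf Step 2.} {\it Concentration at each scale.}
Define $r_n$ by $r_n^{2s}=\theta\tau_n$. By Step~1,
$$u_n(t,x)=r_n^\alpha\,u(t_n+r_n^{2s}t,\,r_nx)$$
is an admissible solution in $r_n^{-1}\Omega$, and its blow-up time lies in $[2,1/\theta]$. We apply Lemma~\ref{lemC} with
$L=1/\theta$ and set $\ell_n=c_1r_n^{-\alpha}$. Since $\alpha q^*=N$, there is $c_2>0$, independent of $n$, such that
\be\label{levels}
|\{u(t)\ge\ell_n\}|\ge|B_\delta|\,r_n^N=(c_2/\ell_n)^{q^*},\qquad T-\theta\tau_n\le t<T.
\ee

\smallskip
{\bf Step 3.} {\it Summation over the scales.}
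Passing to a subsequence, we may assume that $\tau_n$ is decreasing and that $\ell_{n+1}\ge2\ell_n$.
For $T-\theta\tau_k\le t<T$, inequality \eqref{levels} holds for $n=1,\dots,k$. Therefore
$$\|u(t)\|_{q^*,m}^m\ge\sum_{n=1}^k\int_{\ell_n/2}^{\ell_n}\lambda^m\,|\{u(t)>\lambda\}|^{m/q^*}\,\frac{d\lambda}\lambda
\ge k\,(c_2/2)^m\log2.$$
For large $k$ the right-hand side exceeds $M^m$. Then $G$ does not meet $(T-\theta\tau_k,T)$, which contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Convolution with $P_t$ preserves the class of nonnegative radially nonincreasing functions. By Picard iteration,
$u(t)$ belongs to this class for all $t<T$. Let $r>0$ satisfy $3r^{2s}<T$ and set
$$\tilde u(t,x)=r^\alpha u\bigl(T+r^{2s}(t-2),\,rx\bigr).$$
This solution is defined on an open interval containing $[-1,1]$ and blows up at time $2$.

We first derive an upper bound, by the argument of \cite{We}. Let $|t|\le1$ and $0<|x|<1$, and put $h=|x|^{2s}$.
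By Duhamel's formula and Jensen's inequality, the function $\chi(\tau)=(P_{h-\tau}*\tilde u(t+\tau))(0)$ satisfies
$\chi'\ge\chi^p$ on $(0,h)$. As it is finite there, $\chi(0)\le(\beta/h)^\beta$. On the other hand, by radial monotonicity,
$$\chi(0)\ge\tilde u(t,x)\int_{B_{|x|}}P_h=\tilde u(t,x)\int_{B_1}P_1.$$
It follows that $\tilde u(t,x)\le M(1+|x|^{-\alpha})$ for all $x\ne0$ and $|t|\le1$, with $M=M(N,s,p)$.

Thus $\tilde u$ is admissible in case (B), with $\theta=1$. Lemma~\ref{lemC} applies with $L=2$, and its constants $\delta,c_1$
depend only on $N,s,p$. By radial monotonicity we may take $b=0$. In the original variables, this means that
$$u(t,x)\ge c_1r^{-\alpha}\qquad\hbox{if}\quad 0<T-t\le r^{2s}<T/3\quad\hbox{and}\quad|x|<\delta r.$$
The choice $r=(T-t)^{1/2s}+|x|/\delta$ gives \eqref{pointwise}. To obtain \eqref{lograte}, possibly with a smaller $c$, we raise
\eqref{pointwise} to the power $q^*=N/\alpha$ and integrate over $\{T-t\le|x|^{2s}\le cT/2\}$.
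\end{proof}

\section{Appendix: Proof of Lemma~\ref{lemW}}

\subsection{The commutator}
By translation we may take $a=0$, and we write $\phi=\phi_0$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.
Let $w$ be bounded, with $v=\phi w\in H^s(\R^N)$. The singular integral representation of $\Ds$ gives
\be\label{comm}
\Ds v=\phi\,\Ds w+\cR_0v,\qquad
\cR_0v(x)=c_{N,s}\,{\rm p.v.}\!\int\Bigl(\frac{\phi(x)}{\phi(y)}-1\Bigr)\frac{v(y)\,dy}{|x-y|^{N+2s}}.
\ee
This identity is exact for truncated kernels, and the bounds below allow us to pass to the limit in the sense of distributions.
We split the integral into three parts.

For $y=x+h$ with $|h|\le1$, we have $\phi(x)/\phi(y)-1=-h\cdot\nabla\log\phi(x)+O(|h|^2)$, uniformly in $x$.
We write $v(y)=v(x)+(v(x+h)-v(x))$. In the term containing $v(x)$, the part which is linear in $h$ cancels by symmetry.
Since $\|v(\cdot+h)-v\|_2\le C|h|^s[v]$, this part of $\cR_0v$ has $L^2$ norm at most
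$$C\|v\|_2\int_{B_1}|h|^{2-N-2s}\,dh+C[v]\int_{B_1}|h|^{1-N-s}\,dh\le C\bigl(\|v\|_2+[v]\bigr).$$

If $|x-y|>1$ and $\langle y\rangle\le2\langle x\rangle$, then $\phi(x)/\phi(y)\le C$. This part is dominated by the convolution of $|v|$
with an integrable function.

If $|x-y|>1$ and $\langle y\rangle>2\langle x\rangle$, then $|x-y|\ge\langle y\rangle/2$. The kernel is then at most $C\phi(x)\phi(y)$,
which belongs to $L^2(\R^N\times\R^N)$.

Altogether, $\|\cR_0v\|_2\le C(\|v\|_2+[v])$.

\subsection{Regularity in time}
We use the fact that a mild solution of a semilinear equation, with an analytic semigroup and a locally Lipschitz nonlinearity,
is of class $C^1$ for positive times and is continuous with values in the domain of the generator (see \cite[Chapter~3]{He}).

If $D$ is bounded, we apply this in $L^2(D)$, after truncating the nonlinearity above the local-in-time bound of $u$. This gives
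$u\in C^1(I;L^2(D))\cap C(I;{\rm Dom}(A_D))$.

If $D=\R^N$, we apply it in the space of bounded uniformly continuous functions. Then $u$, $u_t$ and $\Ds u$ belong to $C(I;L^\infty)$.
Hence $u\in C(I;C^\gamma(\R^N))$ for $s<\gamma<\min(1,2s)$.

In both cases $v=\phi u\in C^1(I;L^2(D))\cap C(I;H^s(\R^N))$, and $\phi\,\Ds u=u^{p-1}v-v_t$ belongs to $C(I;L^2(D))$.
By \eqref{comm}, $v\in C(I;{\rm Dom}(A_D))$ and $v$ satisfies the stated equation. \qed

\end{document}
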